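\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sn}{sn}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Inradius estimates under a lower Ricci bound]{Inradius estimates for convex domains with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the inradius of a $\lambda$-convex domain of given boundary area in every dimension $n\ge3$, assuming only a lower bound, of any sign, on the Ricci curvature. The estimate is asymptotically sharp as $n\to\infty$. For nonnegative Ricci curvature, the inradius is at least $(2-o(1))/n$ times that of the lens with the same boundary area, and the constant $2$ is optimal. In this class the lens is not extremal for any $n\ge4$. For $n=3$ it is extremal among domains with connected inner parallel surfaces.
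\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

How thin can a uniformly convex domain be if the area of its boundary is prescribed? In dimension two the answer was given by Drach \cite{Dr}. He proved that a $\lambda$-convex disk in an Alexandrov surface of curvature at least $\kappa$ has inradius no smaller than that of the $\lambda$-convex lune of the same perimeter in the model plane, and he asked what happens in higher dimensions.

Bezdek \cite{Be} solved the analogous problem in $\mathbb R^n$ with the volume prescribed. Drach and Tatarko \cite{DT1} proved that, in a space of constant curvature of any dimension, the lens has the least inradius among $\lambda$-convex bodies of given boundary area. They later treated the mean width \cite{DT2}, and used the inradius inequality to prove Borisenko's reverse isoperimetric conjecture \cite{DT3}.

On a surface, a lower bound for the curvature is also a lower bound for the \emph{Ricci} curvature, and it is under this weak hypothesis that we study the problem in higher dimensions. Here even the compactness of a complete manifold with $\Ric\ge0$ and uniformly convex boundary is a recent theorem of Yan and Zhu \cite{YZ} (see also Fujitani \cite{Fu}). We shall see that the answer differs from the one in constant curvature by a factor of order $n$, and we determine this factor asymptotically.

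We need some notation. Fix $\kappa\in\mathbb R$ and $\lambda>0$, and let $M^n(\kappa)$ be the model space of curvature $\kappa$. We write $|\cdot|$ for the volume of the appropriate dimension and $\Sp^m$ for the unit sphere.

\begin{definition}[$(\kappa,\lambda)$-domain]
An $n$-dimensional \emph{$(\kappa,\lambda)$-domain} is a compact connected smooth Riemannian manifold $D$ with $\Ric\ge(n-1)\kappa$ whose boundary is nonempty, smooth, and has all principal curvatures at least $\lambda$. Its \emph{inradius} is $r=\max_D\dist(\cdot,\partial D)$.
\end{definition}

\begin{definition}[$\lambda$-convex lens]
A \emph{$\lambda$-convex lens} is a convex body in $M^n(\kappa)$ bounded by two congruent totally umbilical caps of curvature $\lambda$. We denote by $L_n(\rho)$ the boundary area of the lens of inradius $\rho$.
\end{definition}

In this notation, the inequalities of \cite{Dr} and \cite{DT1} read $|\partial D|\le L_n(r)$. Let $y$ be the solution of
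\[
y''+\kappa y=0,\qquad y(0)=1,\qquad y'(0)=-\lambda ;
\]
for $\kappa=0$ it is $y(t)=1-\lambda t$. Call $\rho>0$ \emph{admissible} if $y>0$ and $y'<0$ on $[0,\rho]$. The admissible numbers are the inradii of the lenses other than the ball. For a $(\kappa,\lambda)$-domain of inradius $r$ put
\[
K=(n-1)\kappa,\qquad h=\int_0^r y(t)^{n-1}\,dt,\qquad \Lambda=K+\frac{\lambda}{h}-2\lambda^2,
\]
and $K_-=\max\{-K,0\}$. Our main result is the following.

\begin{theorem}[Inradius estimate under a lower Ricci bound]\label{main}
Let $D$ be a $(\kappa,\lambda)$-domain of dimension $n\ge3$, inradius $r$ and boundary area $L$. If $\Lambda>0$, which is always the case for $\kappa\ge0$, then
\begin{equation}\label{eq:main}
L\le 31\,\sqrt{1+\frac{K_-}{\Lambda}}\,\left(\frac{2\pi e}{\Lambda}\right)^{\frac{n-1}{2}}.
\end{equation}
\end{theorem}

The right side increases with $r$, so \eqref{eq:main} is a lower bound for $r$ in terms of $L$. As $r\to0$ it has the same order $r^{(n-1)/2}$ as $L_n(r)$. For $\kappa=0$ the estimate takes a simple form.

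\begin{theorem}[Nonnegative Ricci curvature]\label{flat}
Let $D$ be a $(0,\lambda)$-domain of dimension $n\ge3$, inradius $r$ and boundary area $L$. Then
\begin{equation}\label{eq:flat}
\lambda^{n-1}L\le 43\,|\Sp^{n-1}|\,\bigl(1-(1-\lambda r)^n\bigr)^{\frac{n-1}2}.
\end{equation}
If $L\ge L_n(\rho)$ for some $\rho\in(0,1/\lambda]$, then, with $\gamma_n=(43n)^{-2/(n-1)}$,
\begin{equation}\label{eq:compare}
1-(1-\lambda r)^n\ge\gamma_n\bigl(1-(1-\lambda\rho)^2\bigr)
\quad\text{and}\quad
r\ge\frac2n\Bigl(1-\sqrt{1-\gamma_n}\Bigr)\rho .
\end{equation}
\end{theorem}

Note that $\gamma_n\to1$. For $n=2$, and with $1$ in place of $\gamma_n$, both inequalities in \eqref{eq:compare} become Drach's inequality $r\ge\rho$. The next theorem shows that Theorem~\ref{main} is asymptotically sharp for all values of the parameters.

\begin{theorem}[The least inradius in high dimensions]\label{sharp}
Fix $\kappa\in\mathbb R$, $\lambda>0$ and an admissible $\rho$. Let $r_n(\rho)$ be the infimum of the inradii of $n$-dimensional $(\kappa,\lambda)$-domains of boundary area $L_n(\rho)$. Then
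\begin{equation}\label{eq:limit}
\lim_{n\to\infty} n\,r_n(\rho)=\frac2\lambda\,\log\frac1{y(\rho)} .
\end{equation}
For $\kappa=0$, the largest constant $c_n$ such that $r_n(\rho)\ge c_n\rho$ for all admissible $\rho$ satisfies $nc_n\to2$.
\end{theorem}

Thus the exact comparison with the lens fails in high dimensions. For $\kappa=0$ it fails already for $n=4$, and under a topological assumption it survives for $n=3$. By the \emph{inner parallel surfaces} of $D$ we mean the sets $\{\dist(\cdot,\partial D)=t\}$, $0<t<r$.

\begin{theorem}[Exact comparison with the lens]\label{three}
\leavevmode
\begin{enumerate}
\item[1)] Let $D$ be a compact connected Riemannian $3$-manifold with smooth boundary, $\Ric\ge0$ and inradius $r$, whose inner parallel surfaces are connected. Let $k_{\min}$ be the least principal curvature of $\partial D$. Then
\begin{equation}\label{eq:three}
\int_{\partial D}k_{\min}\le4\pi r .
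\end{equation}
In particular, if $k_{\min}\ge\lambda$, then $|\partial D|\le 4\pi r/\lambda=L_3(r)$. In this case the connectedness assumption holds automatically if the sectional curvature is at least $-\lambda^2$.
\item[2)] For every $n\ge4$ there is a Ricci-flat $(0,\lambda)$-domain of dimension $n$, with connected inner parallel surfaces, such that $|\partial D|>L_n(r)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Smooth approximations of Euclidean lenses show that part 1) is sharp for every $r\in(0,1/\lambda]$. Wang \cite{Wa} conjectured that $\lambda^{n-1}L\le|\Sp^{n-1}|$ for all $(0,\lambda)$-domains. Inequality \eqref{eq:flat} is a refinement of this bound in terms of the inradius, at the cost of an absolute factor.
\end{remark}

The proof of Theorem~\ref{main} uses the entropy and the Fisher metric of the heat kernel. We borrow these tools from recent work on Gromov's volume growth conjecture by Ge \cite{Ge} (see also Kong and Zhu \cite{KZ}), where a rank defect of the Fisher metric lowers the order of volume growth. In our setting the defect is created by the Neumann boundary condition. To pass from volume to boundary area we prove an estimate for the distribution of the distance to the boundary (Lemma~\ref{tail}). The use of the Gauss--Bonnet theorem on inner parallel surfaces in Theorem~\ref{three} is adapted from the argument in $\mathbb R^3$ of \cite{DT1}, which builds on ideas of Nazarov.

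\section*{Proof of the main results}

We first collect the classical facts that we use. Let $D$ be a $(\kappa,\lambda)$-domain. Write $\Sigma=\partial D$, let $\nu$ be the outer unit normal and $\II\ge\lambda$ the second fundamental form, and put
\[
V=|D|,\qquad L=|\Sigma|,\qquad \ell=V/L,\qquad s=\dist(\cdot,\Sigma).
\]
For $x\in\Sigma$ let $c(x)\le r$ be the distance to the cut point along the inner normal geodesic, and let $J(x,s)$ be the Jacobian of the normal exponential map. Then
\[
\int_D f=\int_\Sigma\int_0^{c(x)}fJ\,ds\,dx .
\]
For functions on $D$, a prime denotes the derivative along normal geodesics.

\begin{theorem}[Heintze--Karcher \cite{HK}, Kasue \cite{Ka}]\label{HK}
The function $y$ is positive on $[0,r)$, and $J'/J\le-(n-1)k$ for $s<c(x)$, where $k=-y'/y$. \qed
\end{theorem}

\begin{theorem}[Reilly \cite{Re}]\label{Reilly}
If $u$ is smooth on $D$ and $\partial_\nu u=0$, then
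\[
\int_D(\Delta u)^2=\int_D\bigl(|\Hess u|^2+\Ric(\nabla u,\nabla u)\bigr)+\int_\Sigma\II(\nabla u,\nabla u).
\]
\end{theorem}

If $\kappa\ge0$, then $y(t)\le1-\lambda t$ on $[0,r]$. Hence $\lambda h\le1/n$ and $\Lambda\ge(n-2)\lambda^2$, which is positive for $n\ge3$. In the four lemmas below we assume that $n\ge3$ and $\Lambda>0$. For $0\le s<r$ put
\[
\psi(s)=\frac{\lambda}{h\,y(s)^{n-1}}\int_s^r y(t)^{n-1}\,dt .
\]
The first lemma is a trace inequality. A version that does not involve the inradius appears in \cite{YZ}, and was combined with Reilly's formula in \cite{Fu}.

\begin{lemma}\label{trace}
We have $0\le\psi\le\min\{\lambda,k\}$. In particular, $J$ is nonincreasing in $s$. For all smooth functions $f\ge0$ and $u$ on $D$,
\begin{gather}
\frac\lambda h\int_Df\le\lambda\int_\Sigma f+\int_D\psi f',\label{eq:trace}\\
2(\Lambda-K)\int_Du^2\le\int_D|\nabla u|^2+2\lambda\int_\Sigma u^2.\label{eq:robin}
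\end{gather}
\end{lemma}

\begin{proof}
Note that $\psi(0)=k(0)=\lambda$ and $k'=\kappa+k^2$. If $\kappa+\lambda^2\ge0$, then $k$ is nondecreasing. Hence $y(s+t)/y(s)\le y(t)$, and $\psi\le\lambda\le k$. If $\kappa+\lambda^2<0$, then $k$ decreases and $k^2<-\kappa$. Since $\Lambda>0$,
\[
(ky^{n-1})'=\bigl(\kappa-(n-2)k^2\bigr)y^{n-1}\ge Ky^{n-1}>-\frac\lambda h\,y^{n-1}=(\psi y^{n-1})',
\]
and so $\psi\le k\le\lambda$.

We have $\psi'=(n-1)k\psi-\lambda/h$, so Theorem~\ref{HK} gives $(\psi J)'\le-(\lambda/h)J$. Along each normal geodesic,
\[
-\lambda f(x)\le\int_0^{c(x)}(\psi Jf)'\,ds\le\int_0^{c(x)}\Bigl(\psi f'-\frac\lambda hf\Bigr)J\,ds .
\]
Integration over $\Sigma$ gives \eqref{eq:trace}. For \eqref{eq:robin}, take $f=2u^2$ and use $4\psi uu'\le|\nabla u|^2+4\lambda^2u^2$.
\end{proof}

The next lemma says that most points of $D$ are at distance $O(\ell)$ from the boundary, uniformly in the dimension.

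\begin{lemma}\label{tail}
For every $t>0$ we have $|\{s\ge t\}|\le\dfrac{\ell}{\ell+t}\,V$.
\end{lemma}

\begin{proof}
Let $u$ be smooth with $\partial_\nu u=0$. Apply Theorem~\ref{Reilly}, and then \eqref{eq:trace} with $f=|\nabla u|^2$. Since $K+\lambda/h-\psi^2>0$, we get
\begin{equation}\label{eq:reilly2}
\begin{aligned}
\int_D(\Delta u)^2&\ge\int_D\Bigl(|\Hess u|^2-2\psi\Hess u(\nabla s,\nabla u)+\Bigl(K+\frac\lambda h\Bigr)|\nabla u|^2\Bigr)\\
&\ge\int_D|\Hess u(\nabla s,\cdot)-\psi\,du|^2\ge\int_D(u''-\psi u')^2 .
\end{aligned}
\end{equation}
Put $\Psi(s)=\int_0^s\psi$. Because $2\psi\le(n-1)k$, the function $e^{2\Psi}J$ is nonincreasing. On a normal geodesic with $c(x)>t$ we have $u'(0)=0$, so
\[
u'(t)=e^{\Psi(t)}\int_0^te^{-\Psi}(u''-\psi u')\,ds .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ray}
u'(t)^2J(t)\le t\int_0^t(u''-\psi u')^2J\,ds .
\end{equation}

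For $0<t<r$ let
\[
A(t)=\int_{\{c>t\}}J(x,t)\,dx,\qquad W(t)=\frac{|\{s<t\}|}{V}=\frac1V\int_0^tA .
\]
Integrate $\Delta u$ by parts against the function of $s$ that equals $1$ on $[0,t]$ and decreases linearly to $0$ on $[t,t+\eps]$. Letting $\eps\to0$, we obtain
\[
\int_{\{s<t\}}\Delta u=\int_{\{c>t\}}u'(x,t)J(x,t)\,dx .
\]
Together with \eqref{eq:ray} and \eqref{eq:reilly2}, this gives
\[
\Bigl(\int_{\{s<t\}}\Delta u\Bigr)^2\le tA(t)\int_D(\Delta u)^2 .
\]
Here $\Delta u$ can be any smooth function of mean zero. Let it tend in $L^2$ to $\mathbf 1_{\{s<t\}}-W(t)$. The result is $W(1-W)\le tA/V$. As $A/V=W'$ almost everywhere, the function $W/(t(1-W))$ is nondecreasing on $(0,r)$. Its limit at $0$ is $1/\ell$, whence $1-W(t)\le\ell/(\ell+t)$. For $t\ge r$ the set $\{s\ge t\}$ has volume zero.
\end{proof}

Let $u_t$ be the solution of the heat equation on $D$ with $u_0=1$ and the Dirichlet boundary condition. Let $m_t$ be the solution with $m_0=1$ and the Robin condition $\partial_\nu m+2\lambda m=0$. Put $U(t)=V^{-1}\int_Du_t$. By \eqref{eq:robin} and the spectral theorem,
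\begin{equation}\label{eq:decay}
\frac1V\int_Dm_t\le e^{-2(\Lambda-K)t},\qquad U(t)\le e^{-2(\Lambda-K)t}.
\end{equation}

\begin{lemma}\label{content}
For every $t>0$ we have $U(t)\le\dfrac{\ell}{\ell+\sqrt{t/6}}$.
\end{lemma}

\begin{proof}
Write $u=u_{t/2}$ and $U=U(t)$. Then $0\le u\le1$, and the semigroup property gives $VU=\int_Du^2$ and $V\dot U=-\int_D|\nabla u|^2$. Since $u(0)=0$ and $J'\le0$ on each normal geodesic, integration by parts gives
\[
\int_0^{c}\frac{u^2}{s^2}J\,ds\le2\int_0^c\frac{uu'}{s}J\,ds .
\]
This implies the usual Hardy inequality $\int_Du^2/s^2\le4\int_D|\nabla u|^2$. By Lemma~\ref{tail} and the substitution $v=\ell/(\ell+\sigma)$,
\begin{align*}
\frac1V\int_D\frac{u^2}{s^2}&=\int_0^\infty\Bigl(\frac1V\int_{\{s<\sigma\}}u^2\Bigr)\frac{2\,d\sigma}{\sigma^3}
\ge\int_0^\infty\Bigl(U-\frac{\ell}{\ell+\sigma}\Bigr)_+\frac{2\,d\sigma}{\sigma^3}\\
&=\frac1{\ell^2}\int_0^U\frac{v^2\,dv}{(1-v)^2}
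=\frac1{\ell^2}\sum_{j\ge3}\frac{j-2}{j}\,U^j\ge\frac{U^3}{3\ell^2(1-U)} .
\end{align*}
Therefore $\frac{d}{dt}(1/U-1)^2=-2(1-U)\dot U/U^3\ge1/(6\ell^2)$. It remains to integrate, using $U(0)=1$.
\end{proof}

Let $p=p_t(x,z)$ be the Neumann heat kernel of $D$, and let $P_t$ be the corresponding semigroup. The \emph{Fisher metric} and its trace are
\[
\mathcal I_t(x)=\int_D\frac{d_xp\otimes d_xp}{p}\,dz,\qquad I=\tr\mathcal I .
\]
Write $\Box=\partial_t-\Delta_x$ and $a(t)=(1-e^{-2\Lambda t})/(2\Lambda)$. Let $B$ and $B_0$ solve the equation $(\Box+2K)B=\dot a^2/2$ with zero initial data and with the boundary conditions $\partial_\nu B+2\lambda B=0$ and $B_0=0$, respectively. By Duhamel's formula,
\begin{equation}\label{eq:duhamel}
B=\frac12\int_0^t\dot a(t-\sigma)^2e^{-2K\sigma}m_\sigma\,d\sigma,\qquad
B_0=\frac12\int_0^t\dot a(t-\sigma)^2e^{-2K\sigma}u_\sigma\,d\sigma .
\end{equation}

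\begin{lemma}\label{fisher}
For all $t>0$ we have $a^2I\le(n-1)B+B_0$ on $D$.
\end{lemma}

\begin{proof}
We first show that every eigenvalue of $a^2\mathcal I$ is at most $B$. This is a version of the reverse local Poincar\'e inequality \cite[Section 4.7]{BGL} that takes the boundary into account. Let $\varphi$ be smooth with compact support in the interior of $D$, let $\eps>0$, and put
\[
v=P_t\varphi,\qquad w=P_t(\varphi^2)-v^2+\eps\ge\eps,\qquad q=|\nabla v|^2/w .
\]
Since $\Box w=2|\nabla v|^2$, Bochner's formula gives
\[
\Box q=-\frac2w\,|\Hess v-d\log w\otimes dv|^2-\frac2w\Ric(\nabla v,\nabla v)-2q^2\le-2Kq-2q^2 .
\]
Hence $(\Box+2K)(a^2q)\le2a\dot aq-2a^2q^2\le\dot a^2/2$. On $\Sigma$ we have $\partial_\nu w=0$ and $\partial_\nu|\nabla v|^2=-2\,\II(\nabla v,\nabla v)$, so $\partial_\nu q+2\lambda q\le0$. The maximum principle yields $a^2q\le B$. Letting $\eps\to0$, for each unit vector $\xi$ at $x$ we get
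\[
a^2\Bigl(\int_D\varphi\,\partial_\xi p\,dz\Bigr)^2\le B\int_D\varphi^2p\,dz .
\]
Now let $\varphi\to\partial_\xi p/p$ in $L^2$. This gives $a^2\mathcal I(\xi,\xi)\le B$, as claimed.

In particular, $a^2I\le nB$, so $a^2I\to0$ uniformly as $t\to0$. On $\Sigma$ the Neumann condition gives $\mathcal I(\nu,\nu)=0$, and thus $a^2I\le(n-1)B$ there.

Differentiating $\int_Dp\,dz=1$ twice, we find $\int_Dp\Hess_x\log p\,dz=-\mathcal I$. By Bochner's formula and Jensen's inequality,
\[
\Box I=-2\int_Dp\,|\Hess_x\log p|^2\,dz-2\langle\Ric,\mathcal I\rangle\le-\frac2nI^2-2KI .
\]
Hence $(\Box+2K)(a^2I)\le2a\dot aI-2a^2I^2/n\le n\dot a^2/2$. So the function $a^2I-(n-1)B-B_0$ is a subsolution for $\Box+2K$ that is nonpositive on $\Sigma$ and at $t=0$. By the maximum principle it is nonpositive everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the mean entropy
\[
E(t)=-\frac1V\int_D\int_Dp\log p\,dz\,dx .
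\]
Integration by parts gives $\dot E=V^{-1}\int_DI$. Since $p\to1/V$ uniformly as $t\to\infty$, we have $E(t)\to\log V$.

For small times we use two standard properties of the kernel \cite{Ch,LY}. First, for $t\le1$ we have $p\le Ct^{-n/2}e^{-\dist(x,z)^2/(Ct)}$, with $C$ depending on $D$. Second, $t^{n/2}p_t(x,\exp_x(\sqrt t\,\xi))\to(4\pi)^{-n/2}e^{-|\xi|^2/4}$ as $t\to0$ for each interior point $x$. Dominated convergence, applied to $-p\log(t^{n/2}p)$, gives
\begin{equation}\label{eq:small}
E(\eps)=\frac n2\log(4\pi e\eps)+o(1),\qquad\eps\to0 .
\end{equation}

By \eqref{eq:decay} and \eqref{eq:duhamel}, $V^{-1}\int_DB\le a\dot a/2$. Lemma~\ref{fisher} therefore gives
\begin{equation}\label{eq:entropy}
\log V-E(\eps)\le\frac{n-1}2\log\frac1{2\Lambda a(\eps)}+T,
\end{equation}
where, after changing the order of integration,
\[
T=\int_0^\infty e^{-2K\sigma}U(\sigma)\int_{\tau}^\infty\frac{\dot a(t-\sigma)^2}{2a(t)^2}\,dt\,d\sigma,\qquad\tau=\max\{\sigma,\eps\}.
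\]
To estimate the inner integral, use $\dot a(t-\sigma)\le\dot a(t-\tau)$ and substitute $v=e^{-2\Lambda(t-\tau)}$. With $\zeta=e^{-2\Lambda\tau}$, it is at most
\[
\Lambda\int_0^1\frac{v\,dv}{(1-\zeta v)^2}
=\frac{\Lambda}{1-\zeta}-\Lambda\int_0^1\frac{(1-v)\,dv}{(1-\zeta v)^2}
\le\frac\Lambda{1-\zeta}-\frac\Lambda2\le\frac1{2\tau}+\frac\Lambda2 ,
\]
because $\zeta\le1/(1+2\Lambda\tau)$. Thus
\[
T\le\int_0^\infty\frac{U}{2\tau}\,d\sigma+\int_0^\infty\frac{(e^{2K_-\sigma}-1)U}{2\sigma}\,d\sigma+\frac\Lambda2\int_0^\infty e^{-2K\sigma}U\,d\sigma .
\]
By Lemma~\ref{content}, the first term is at most $\frac12+\log(1+\ell\sqrt{6/\eps})$. By \eqref{eq:decay} and Frullani's integral, the second is at most $\frac12\log(1+K_-/\Lambda)$. By \eqref{eq:decay}, the third is at most $\frac14$.

Insert these bounds and \eqref{eq:small} into \eqref{eq:entropy}. The terms with $\log\eps$ cancel, and in the limit $\eps\to0$ we obtain
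\[
V\le\ell\,\sqrt{24\pi e}\;e^{3/4}\sqrt{1+\frac{K_-}\Lambda}\,\Bigl(\frac{2\pi e}{\Lambda}\Bigr)^{\frac{n-1}2}.
\]
Since $V/\ell=L$ and $\sqrt{24\pi e}\,e^{3/4}<31$, this is \eqref{eq:main}.
\end{proof}

For the remaining proofs we need the boundary area of a lens.

\begin{lemma}\label{lens}
For admissible $\rho$, define $b>0$ by $b^{-2}=\kappa+\lambda^2/(1-y(\rho)^2)$. Then
\[
L_n(\rho)=2|\Sp^{n-2}|\int_0^b\frac{v^{n-2}\,dv}{\sqrt{1-(\kappa+\lambda^2)v^2}} .
\]
In particular, $n\,L_n(\rho)^{2/(n-1)}\to2\pi e\,b^2$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\sn$ solve $\sn''+\kappa\sn=0$, $\sn(0)=0$, $\sn'(0)=1$. Let $z$ be $\sn$ of the signed distance to the hyperplane that contains the edge of the lens. The Hessian of $z$ is $-\kappa z$ times the metric, so $\partial_\nu z-\lambda z$ is constant on each cap. Comparing its values at the center of a cap and on the edge, we see that the cap meets the hyperplane at an angle $\alpha$ with $\cos\alpha=y(\rho)$.

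By Meusnier's theorem, the edge is a sphere of normal curvature $\lambda/\sin\alpha$ in the hyperplane. It is therefore isometric to a Euclidean sphere of radius $b$. Each cap is a ball, smaller than a hemisphere, bounded by this sphere in a space of constant curvature $\kappa+\lambda^2$. This gives the formula. The limit follows from $m|\Sp^m|^{2/m}\to2\pi e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
By scaling we may take $\lambda=1$. Put $z=1-(1-r)^n\le1$. Then $h=z/n$ and $\Lambda\ge(n-2)/z$. Stirling's bound $\Gamma(x+1)\le\sqrt{2\pi}\,x^{x+1/2}e^{-x+1/(12x)}$ with $x=(n-2)/2$ gives
\[
\Bigl(\frac{2\pi e}{n-2}\Bigr)^{\frac{n-1}2}\le\frac{e^{2/3}}{\sqrt2}\,|\Sp^{n-1}| .
\]
Since $31e^{2/3}/\sqrt2<43$, inequality \eqref{eq:flat} follows from \eqref{eq:main}.

We have $|\Sp^{n-1}|\le2|\Sp^{n-2}|$, so Lemma~\ref{lens} gives $L_n(\rho)\ge|\Sp^{n-1}|b^{n-1}/n$ with $b^2=1-(1-\rho)^2$. By continuity this also holds for $\rho=1$. Combined with \eqref{eq:flat}, it proves the first inequality in \eqref{eq:compare}.

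For the second, write $r=2\theta\rho/n$. We may assume $\theta<1$. By Bernoulli's inequality, $(1-r)^{n/2}\ge1-\theta\rho$. Hence
\[
\gamma_n\le\theta\,\frac{2-\theta\rho}{2-\rho}\le\theta(2-\theta)=1-(1-\theta)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $x_0$ be the right side of \eqref{eq:limit}, and let $b$ be as in Lemma~\ref{lens}. The function $\beta(x)=\kappa+\lambda^2/(1-e^{-\lambda x})$ is strictly decreasing, and $\beta(x_0)=b^{-2}$.

A) Let $0<x<x_0$. For a $(\kappa,\lambda)$-domain with $r\le x/n$ we have
\[
nh\le\int_0^xy(t/n)^{n-1}\,dt=\frac{1-e^{-\lambda x}}\lambda+o(1),
\]
so $\Lambda\ge n(\beta(x)-o(1))$. By Theorem~\ref{main}, $nL^{2/(n-1)}\le2\pi e/\beta(x)+o(1)$. As $1/\beta(x)<b^2$, Lemma~\ref{lens} shows that $L<L_n(\rho)$ for large $n$. Hence $\liminf nr_n(\rho)\ge x_0$.

B) Let $x>x_0$. For large $n$ we construct a domain with inradius $x/n$ and boundary area $L_n(\rho)$. For an integer $p>\lambda x$ and $\eps>0$, let $\omega$ be the multiple of
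\[
\frac{\lambda t}{p-\lambda x}+\tanh\frac t\eps
\]
with $\omega'(0)=1$. This function is smooth and odd, and $p\,\omega'(x)/\omega(x)\ge\lambda$. On $[0,x]$ we have $0<\omega'\le1$ and $\omega''\le-\delta\omega$ for some $\delta>0$. As $\eps\to0$,
\[
\eta:=\int_0^x\Bigl(\frac{\omega(t)}{\omega(x)}\Bigr)^pdt\longrightarrow\int_0^x\Bigl(1-\frac{\lambda t}p\Bigr)^pdt ,
\]
and the last integral tends to $(1-e^{-\lambda x})/\lambda$ as $p\to\infty$. Since $\beta(x)<b^{-2}$, we can fix $p$, $\eps$ and $R>b$ such that
\begin{equation}\label{eq:R}
\kappa+\lambda/\eta<R^{-2}.
\end{equation}

Let $n$ be so large that $q=n-1-p\ge\max\{p,2\}$. Put $r=x/n$ and $w(t)=\omega(nt)/n$, and define on $[0,r]$
\[
P=\frac{n\lambda}{\eta\,w^p}\int_0^tw^p,\qquad\varphi=\exp\int_0^tP,\qquad f=w\,\varphi^{-q/p}.
\]
The function $\varphi$ is smooth and even, while $f$ is smooth and odd with $f'(0)=1$. Therefore
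\[
dt^2+f(t)^2g_{\Sp^p}+R^2\frac{\varphi(t)^2}{\varphi(r)^2}\,g_{\Sp^q},\qquad0\le t\le r,
\]
is a smooth metric of inradius $r$ on the product of a $(p+1)$-ball and $\Sp^q$.

Put $Q=f'/f$ and $H=pQ+qP=pw'/w$. Since $w^p$ is log-concave, $P$ increases from $0$ to $P(r)=\lambda$. The function $H$ decreases to $H(r)\ge n\lambda$. Hence $Q\ge\lambda$ on $(0,r]$. In particular, the principal curvatures $P(r)$ and $Q(r)$ of the boundary are at least $\lambda$.

The eigenvalues of the Ricci tensor correspond to $\partial_t$, $\Sp^p$ and $\Sp^q$. We estimate them using $P'+HP=n\lambda/\eta$, $f\le w$, $0<w'\le1$ and $q\ge p$:
\begin{align*}
-H'-pQ^2-qP^2&=-p\frac{w''}w+\frac{H^2}p-pQ^2-qP^2\ge\delta n^2,\\
\frac{p-1}{f^2}-Q'-HQ&=-\frac{w''}w+(p-1)\Bigl(\frac1{f^2}-\frac{w'^2}{w^2}\Bigr)+\frac{qn\lambda}{p\eta}\ge\delta n^2,\\
\frac{(q-1)\varphi(r)^2}{R^2\varphi^2}-P'-HP&\ge\frac{q-1}{R^2}-\frac{n\lambda}\eta .
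\end{align*}
By \eqref{eq:R}, all three are at least $(n-1)\kappa$ for large $n$. So we have a $(\kappa,\lambda)$-domain.

Its boundary area is $L=|\Sp^p|\,|\Sp^q|\,f(r)^pR^q$, and $f(r)^p\ge(\omega(x)/n)^pe^{-\lambda x}$. Hence $\liminf nL^{2/(n-1)}\ge2\pi eR^2$, and $L>L_n(\rho)$ for large $n$. Decreasing $R$ preserves the curvature bounds and the inradius, so we can arrange $L=L_n(\rho)$. This proves \eqref{eq:limit}.

Finally, let $\kappa=0$. Theorem~\ref{flat} gives $\liminf nc_n\ge2$. Dividing \eqref{eq:limit} by $\rho$ and letting $\rho\to0$, we get $\limsup nc_n\le2$.
\end{proof}

\begin{remark}
If $\beta(x)<0$, we can choose $p$ and $\eps$ in part B) so that $\kappa+\lambda/\eta<0$. Then, for large $n$, every $R>0$ is allowed, and the boundary area is unbounded at inradius $x/n$. Thus the condition $\Lambda>0$ in Theorem~\ref{main} is asymptotically necessary.
\end{remark}

The proof of Theorem~\ref{three} requires some known facts on the cut locus. A cut point is a \emph{cleave point} if exactly two shortest geodesics join it to the boundary and it is not focal along either of them.

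\begin{theorem}[\cite{AG,Ri,Ba}]\label{cut}
Let $D$ be a compact smooth Riemannian $3$-manifold with boundary, and let $s=\dist(\cdot,\partial D)$.
\begin{enumerate}
\item[1)] The cleave points form a smooth surface $C$, and the remaining cut points form a set $Z$ with $\mathcal H^2(Z)=0$.
\item[2)] Almost every $t\in(0,r)$ is a regular value of $s$, in the sense of the critical point theory of distance functions.
\item[3)] If $t$ is a regular value, then $\{s\ge t\}$ has positive reach. \qed
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{three}]
A) We start part 1) with a computation along the normal geodesic from $x\in\Sigma$. Let $S=-\Hess s$, restricted to $(\nabla s)^\perp$, be the shape operator of the parallel surface. Its Gauss curvature is $G=\det S+\sec((\nabla s)^\perp)$. Let $e$ be a parallel unit field orthogonal to the geodesic. The Riccati equation, the identity $J'=-J\tr S$ and the Cayley--Hamilton theorem give
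\[
\bigl(JS(e,e)\bigr)'=J\bigl(\sec(e,\nabla s)-\det S\bigr)=J\bigl(\Ric(e,e)-G\bigr)\ge-JG .
\]
In terms of the matrix $Y$ of Jacobi fields, $J=\det Y$ and $S=-Y'Y^{-1}$. So $JS$ and $JG$ extend continuously to $s=c(x)$, and $\det(JS)=J\det Y'$. Let $\mu(x)$ be the least eigenvalue of $JS$ at $s=c(x)$, and choose $e$ to be a corresponding eigenvector there. Then
\begin{equation}\label{eq:kmin}
k_{\min}(x)\le\int_0^{c(x)}GJ\,ds+\mu(x).
\end{equation}

If the cut point of $x$ is focal, then $\det(JS)=0$ there, so $\mu(x)\le0$. The points $x$ whose cut point is not focal and lies in $Z$ form a null set, because the normal exponential map is a local diffeomorphism at $(x,c(x))$. It remains to integrate $\mu$ over the feet of cleave points.

Near a cleave point, $s=\min\{s_1,s_2\}$ with smooth distance functions $s_1,s_2$. Let $S_1,S_2$ be their shape operators, let $2\alpha\in(0,\pi]$ be the angle between their gradients, and let $\xi$ be a unit vector orthogonal to both gradients. On either side of $C$ we have $J\,dx=\sin\alpha\,d\mathcal H^2$. Therefore
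\[
\int_\Sigma\mu\le\int_C(S_1+S_2)(\xi,\xi)\sin\alpha\,d\mathcal H^2 .
\]
The integral is well defined, since $S_1,S_2$ are bounded below by the Riccati equation and $\int_C\sin\alpha\le|\Sigma|\sup J$. On the set $\{\alpha=\pi/2\}$ the gradient of $s_1+s_2$ vanishes. Hence $\Hess(s_1+s_2)$ vanishes on $TC$ almost everywhere on this set, which thus contributes nothing.

The gradient of $s|_C$ has length $\cos\alpha$. Write $\Sigma_t=\{s=t\}$. Then \eqref{eq:kmin} and the coarea formula give $\int_\Sigma k_{\min}\le\int_0^r\Theta(t)\,dt$, where, for regular values $t$,
\[
\Theta(t)=\int_{\Sigma_t\setminus(C\cup Z)}G\,d\mathcal H^2+\int_{\Sigma_t\cap C}(S_1+S_2)(\xi,\xi)\tan\alpha\,d\mathcal H^1 .
\]

B) We show that $\Theta(t)\le4\pi$ for almost every $t$. By Theorem~\ref{cut} and the coarea inequality, we may assume that $t$ is regular and that $\mathcal H^1(\Sigma_t\cap Z)=0$. Let $N$ be the bundle of outer unit normals of the set $\{s\ge t\}$, which has positive reach. It is a closed Lipschitz surface, bi-Lipschitz to the nearby $C^{1,1}$ outer parallel surfaces. Almost everywhere it carries generalized principal curvatures $k_1,k_2\in(-\infty,+\infty]$ (see \cite{RZ}). The fibers of the projection $N\to\Sigma_t$ are connected, and so is $\Sigma_t$. Hence $N$ is connected.

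Apply the Gauss--Bonnet theorem to the outer parallel surfaces and let their distance from $\Sigma_t$ tend to zero. This gives
\begin{equation}\label{eq:GB}
\int_N\frac{k_1k_2+\sec(v^\perp)}{\sqrt{(1+k_1^2)(1+k_2^2)}}\,d\mathcal H^2(v)=2\pi\chi(N)\le4\pi ,
\end{equation}
where the integrand is understood as a limit when some $k_i=+\infty$. We split $N$ into three parts.

The part over $\Sigma_t\setminus(C\cup Z)$ contributes the first term of $\Theta(t)$.

The set $\Sigma_t\cap C$ is a smooth curve with unit tangent $\xi$. The fiber over one of its points is the arc of length $2\alpha$ between $-\nabla s_1$ and $-\nabla s_2$. On this arc, $k_1=-\langle\nabla_\xi\xi,v\rangle$ and $k_2=+\infty$. The integral of $v$ over the arc is $-(\nabla s_1+\nabla s_2)\tan\alpha$, and $\langle\nabla_\xi\xi,\nabla s_i\rangle=S_i(\xi,\xi)$. So this part contributes the second term of $\Theta(t)$.

Each local coordinate of the projection $N\to D$ is a Lipschitz function that maps the part over $\Sigma_t\cap Z$ to a null subset of $\mathbb R$. Its differential therefore vanishes almost everywhere on that part. This means that $k_1=k_2=+\infty$ there, and the contribution is nonnegative.

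Thus \eqref{eq:GB} gives $\Theta(t)\le4\pi$, which proves \eqref{eq:three}. The identity $L_3(r)=4\pi r/\lambda$ follows from Lemma~\ref{lens}.

Suppose now that $k_{\min}\ge\lambda$ and $\sec\ge-\lambda^2$. Riccati comparison gives $S\ge\lambda$ along every normal geodesic, so $s$ is concave by the standard barrier argument. Hence every $t<r$ is a regular value, and $\Sigma_t$ is homeomorphic to $\Sigma$. The boundary $\Sigma$ is connected, because $\Ric\ge0$ and its mean curvature is positive \cite{Ka}. Part 1) is proved.

C) For part 2), put $j=n-3$ and $F(u)=1-u^{-j}$. The Riemannian Schwarzschild metric
\[
\frac{du^2}{F}+\frac{4F}{j^2}\,d\theta^2+u^2g_{\Sp^{n-2}},\qquad u\ge1,\quad\theta\in\mathbb R/2\pi\mathbb Z,
\]
is smooth and Ricci-flat on $\mathbb R^2\times\Sp^{n-2}$ (see \cite[Chapter 9]{Bes}). Let $D=\{u\le u_0\}$, where $u_0^j=1+j/2$, and put $F_0=F(u_0)=j/(j+2)$. The principal curvatures of a level set of $u$ are $F'/(2\sqrt F)$ and $\sqrt F/u$. At $u_0$ both equal $\lambda:=\sqrt{F_0}/u_0$, and any other value of $\lambda$ is obtained by scaling. The inner parallel surfaces are copies of $\Sp^1\times\Sp^{n-2}$, and
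\[
r=\int_1^{u_0}\frac{du}{\sqrt F},\qquad|\partial D|=\frac{4\pi}j\sqrt{F_0}\,u_0^{n-2}|\Sp^{n-2}| .
\]
By Lemma~\ref{lens}, the inequality $|\partial D|>L_n(r)$ is equivalent to
\begin{equation}\label{eq:schw}
\frac{2\pi F_0^{(j+1)/2}}{(j+2)u_0}>\int_{1-\lambda r}^1(1-v^2)^{j/2}\,dv .
\end{equation}

Let $j=1$, so that $u_0=3/2$. As $F$ is concave, $F\ge F_0(u-1)/(u_0-1)$, whence $\lambda r\le2(1-1/u_0)=2/3$. The right side of \eqref{eq:schw} is then at most $\frac12\bigl(\arccos\frac13-\frac{\sqrt8}9\bigr)<0.459$. The left side equals $4\pi/27>0.465$.

Let $j\ge2$. Then $u_0\le\sqrt2$, and $F$ is a concave function of $u^{-2}$. So $F\ge F_0(1-u^{-2})/(1-u_0^{-2})$, whence $\lambda r\le1-u_0^{-2}\le1/2$. The right side of \eqref{eq:schw} is at most
\[
\int_{1/2}^12v(1-v^2)^{j/2}\,dv\le\frac{9}{8(j+2)} .
\]
The sequence $(1+2/j)^{(j+1)/2}$ is decreasing and equals $3$ at $j=1$, so $F_0^{(j+1)/2}\ge1/3$. Thus the left side is at least $\sqrt2\,\pi/(3(j+2))$. Since $\sqrt2\,\pi/3>9/8$, inequality \eqref{eq:schw} holds.
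\end{proof}

\section*{Concluding remarks and open questions}

Theorem~\ref{sharp} determines the least inradius of an isoperimetric $(\kappa,\lambda)$-domain up to a factor $1+o(1)$ as $n\to\infty$. We do not know its exact value in any fixed dimension $n\ge3$, and the constants $31$ and $43$ are not claimed to be optimal. For $\kappa=0$ and $n\ge4$ the lens is not extremal in general. Are the extremal domains products of a ball and a sphere, as in our examples?

In dimension three we could not remove the connectedness assumption. The proof of Theorem~\ref{three} allows up to $4\pi$ for each component of an inner parallel surface, and a Ricci bound does not give the concavity of the distance function that would control their number. We nevertheless expect the following.

\begin{conjecture}
Every three-dimensional $(0,\lambda)$-domain of inradius $r$ has boundary area at most $4\pi r/\lambda$.
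\end{conjecture}

Finally, our proofs are for smooth manifolds, whereas the two-dimensional theorem of \cite{Dr} allows singular metrics. It would be interesting to extend Theorem~\ref{main} to noncollapsed $\mathrm{RCD}$ spaces with $\lambda$-convex boundary.

\end{document}
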